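\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\p}{\partial}
\newcommand{\x}{\times}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\OB}{\mathcal O}
\newcommand{\spc}{\mathfrak s}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\bk}{\hfill $\Box$\medskip}

\title[Log symplectic non-orientable four-manifolds]
{Log symplectic structures on non-orientable four-manifolds and one-sided folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

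\begin{abstract}
We determine which closed non-orientable 4-manifolds are log symplectic. Such a manifold $X$ carries a log symplectic structure if and only if $H^2(X;\R)\neq 0$ and $w_2+w_1^2$ has an integral lift. When this holds, $X$ is a Lefschetz fibration over the disk whose boundary is glued to itself by a free fiberwise involution, and the singular locus can be taken connected. The construction crosses a one-sided concave fold by means of an open book.

\bigskip
\noindent{\bf Keywords}: log symplectic structure, symplectic fold, open book decomposition, Lefschetz fibration

\noindent{\bf AMS classification (2020)}: Primary 53D17, 57K43; Secondary 57K33.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the existence of log symplectic structures, that is, of Poisson structures on $2m$-manifolds whose $m$-th power is transverse to the zero section. Every closed surface has one, whether orientable or not, and on open manifolds there is an $h$-principle \cite{FMM}. For closed manifolds the question, taken up in \cite{Ca,FMM,MO}, is much harder, since the complement of the singular locus is as rigid as a closed symplectic manifold. On a non-orientable manifold the singular locus cannot be avoided, because it is dual to $w_1$. We solve the existence problem for closed non-orientable manifolds of dimension four.

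Two obstructions are known for such a manifold $X$. M\u arcu\c t and Osorno Torres \cite{MO} showed that $H^2(X;\R)\ne0$. The log tangent bundle is complex, and this forces $w_2+w_1^2$ to have an integral lift (cf. \cite{Kl}). The main general construction is due to Cavalcanti \cite{Ca}, see also \cite{CK}: an achiral Lefschetz fibration with orientable, homologically essential fiber is log symplectic. By the work of Etnyre and Fuller \cite{EF}, this applies to simply connected 4-manifolds after a connected sum with $S^2\x S^2$. For non-orientable $X$ it can apply only if $w_1$ comes from the base, so that $w_1^3=0$, and even then the fibration has to be given.

Theorem \ref{main} says that the two obstructions are the only ones. No stabilization is needed, the fundamental group is arbitrary, and $b_2=1$ is allowed. For instance, $\R P^4\#\C P^2$ is log symplectic, and so is every smooth manifold homotopy equivalent to it. We obtain this from a structure theorem of independent interest: the same two conditions characterize the manifolds which arise from an ordinary Lefschetz fibration over the disk, of genus at least two, by folding its boundary with a free fiberwise involution.

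The idea of the proof comes from Hajduk and Walczak \cite{HW}. They cut a manifold into symplectic pieces meeting along convex or concave folds, and they get across a fold with an open book, by keeping the pages and reversing the direction of the circle. They do this to obtain contact forms on products. We apply the same reversal to a concave fold along a one-sided hypersurface dual to $w_1$. There is then only one piece, and it is glued to itself. The open book has to be antisymmetric under the deck involution of the fold, and Section \ref{fold} shows that such an open book lets a Lefschetz fibration pass through the fold. The one-sidedness is also what makes the construction unobstructed. The three-dimensional homotopy invariant of the open book has to satisfy an inequality, there is only one side on which to satisfy it, and we are free to move the invariant as far as we like.

Several other ideas are borrowed. Matching convex and concave fibrations by the theorems of Eliashberg and Giroux is the method of Etnyre--Fuller \cite{EF} and Gay--Kirby \cite{GK}. Gay and Kirby use round singularities, which we must avoid. We replace them by degree doubling of pencils, an operation studied by Auroux--Katzarkov \cite{AK} and Smith \cite{Sm}. The model of the fold is related to cabling of open books \cite{BEV}, and the pairs of opposite critical points in Section \ref{assem} are those of Matsumoto's torus fibration on $S^4$ \cite{Ma}.

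Section \ref{mainsec} contains the statement, the easy implications and the decomposition of $X$. Sections \ref{conc} and \ref{fold} treat the two pieces, and Section \ref{assem} puts them together. Examples are given in Section \ref{app}.

\section{Preliminaries}\label{prel}

All manifolds and maps are smooth. We write $t_c$ for the right-handed Dehn twist along $c$, and $M(P,\psi)$ for the 3-manifold of the open book with page $P$ and monodromy $\psi$. An \emph{achiral} Lefschetz fibration may have both positive and negative critical points. Several critical points may lie in one fiber. Our general reference is \cite{GS}.

\begin{definition}
Let $X_+\to D^2$ be a Lefschetz fibration with closed connected oriented fibers and only positive critical points. Suppose a free involution of $\p X_+$ preserves every fiber and its orientation. The closed manifold obtained by identifying the points of $\p X_+$ in pairs is called a \emph{mirrored Lefschetz fibration}.
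\end{definition}

Let $\tilde X$ be the orientation cover of $X$ and $\tau$ its deck involution. A mirrored fibration on $X$ is the same thing as an achiral Lefschetz fibration $f:\tilde X\to S^2$ with the following properties. First, $f\tau=\bar f$, where the bar is the reflection in the equator, and $\tau$ preserves the orientations of the fibers. Second, there are no critical values on the equator, and all critical points over the upper hemisphere are positive.

We use the following facts about closed connected oriented 3-manifolds. Plane fields are cooriented and considered up to homotopy.

\begin{enumerate}
\item[(F1)] A plane field determines a spin$^c$ structure, and every spin$^c$ structure arises. Connected sum with plane fields on $S^3$ gives an action $\zeta\mapsto\zeta[k]$ of $\Z$, which is transitive on the plane fields with a given spin$^c$ structure \cite{Go}. We normalize it so that a negative stabilization of an open book changes the supported plane field from $\zeta$ to $\zeta[1]$, see \cite{EF}.

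\item[(F2)] Every plane field is supported by an open book. Negatively stabilized open books support overtwisted contact structures, and homotopic overtwisted structures are isotopic \cite{El,Et}.

\item[(F3)] Open books supporting the same contact structure have a common positive stabilization \cite{Gi,BHH,LV}. After positive stabilizations a given Legendrian knot lies on a page, with the contact framing equal to the page framing \cite{Et}.

\item[(F4)] Let $T$ be a connected 4-dimensional cobordism with handles of index 1 and 2 only. Let $J$ be an almost complex structure on $T$ which induces on the lower boundary the plane field of an overtwisted contact structure $\xi$. Then $T$ has a Weinstein structure, homotopic to $J$, which induces $\xi$ on the lower boundary and an overtwisted structure on the upper one \cite[Theorem 13.2]{CE}.
\end{enumerate}

Call a vector field \emph{adapted} to an open book if it is positively transverse to the pages and positively tangent to the binding. Adapted fields form a convex set which contains a Reeb field. Hence any of them determines the supported plane field.

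\begin{definition}
Let $P\subset\Int P'$ be compact connected oriented surfaces such that every component of $S=P'-\Int P$ meets $\p P'$. Attach $S\x D^2$ to $M(P,\psi)\x[0,1]$ along the neighborhood $\p P\x D^2$ of the binding at the top. Then attach 2-handles along curves $c$ in successive pages, with the page framing $\mp1$. Each of them multiplies the monodromy by $t_c^{\pm1}$. The result is called a \emph{Lefschetz cobordism} from $(P,\psi)$ to the final open book.
\end{definition}

Lefschetz cobordisms can be composed. A stabilization of either sign is a Lefschetz cobordism diffeomorphic to a product.

\begin{lemma}\label{commute}
Let $T$ be a Lefschetz cobordism from $\OB$ to $\OB'$, and let $\OB_1$ be a positive stabilization of $\OB$. Then there is a Lefschetz cobordism diffeomorphic to $T$ from $\OB_1$ to a positive stabilization $\OB_1'$ of $\OB'$. If $S$ is connected and $\p P'$ is not, the new 1-handle of $\OB_1'$ can be made to join two different components of $\p P'$.
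\end{lemma}

\pf Let $\OB_1$ be given by a 1-handle $H$ and a curve $c$. Join the feet of $H$ to $\p P'$ by disjoint bands in $S$, and attach a 1-handle $H'$ to $P'$ at their ends. We regard $H$ as the union of the bands and $H'$, so that $P\cup H\subset P'\cup H'$.

Attach the 2-handle of $c$ first and then the 2-handles of $T$. Hurwitz moves bring the handle of $c$ to the end of this list. They replace $c$ by its image under a diffeomorphism supported in $P'$, and this curve still crosses $H'$ once. Thus the same cobordism is $T$ followed by a positive stabilization. For the last claim choose the bands to end on different components. \bk

For $g,d\ge2$ let $\Sigma_{g,d}$ be the surface of genus $g$ with $d$ boundary circles, and let $\OB_{g,d}$ be the open book on this page whose monodromy is the product of the $d$ positive boundary twists. Let $\nu_{g,d}$ be the disk bundle of Euler number $d$ over a closed surface of genus $g$. If $s$ is a section with $d$ positive zeros and $w$ is the fiber coordinate, then the pencil $(w:s)$ induces $\OB_{g,d}$ on $-\p\nu_{g,d}$. The circle fibers are orbits of an adapted vector field.

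Every diffeomorphism of $\p\nu_{g,d}$ is isotopic to a fiber-preserving one \cite{Wa}, so it extends over $\nu_{g,d}$. Therefore \emph{the result of gluing in $\nu_{g,d}$ does not depend on the gluing map}.

We also need a standard fact about 3-handles. Let $M$ be a compact 3-manifold, orientable or not. A system of disjoint 2-spheres in $\Int M$ is \emph{complete} if surgery along it gives an irreducible manifold. Attach 3-handles to $M\x[0,1]$ along such a system, and fill the new $S^3$ boundary components with 4-handles.

\begin{lemma}\label{spheres}
The resulting cobordism does not depend on the complete system, up to a diffeomorphism fixed on $M\x\{0\}\cup\p M\x[0,1]$.
\end{lemma}

\pf Adding a disjoint sphere to a complete system adds a cancelling pair of handles, since this sphere bounds a ball after the surgery. This settles the case of two disjoint systems.

Otherwise make the systems transverse. An innermost disk on the second one cuts a sphere $S_0$ of the first into spheres $S_1,S_2$. The three spheres cobound a thrice punctured $S^3$. Hence replacing $S_0$ by $S_1,S_2$ gives a complete system, disjoint from the first one and meeting the second one in fewer circles. We conclude by induction. \bk

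\section{Main theorem}\label{mainsec}

\begin{theorem}\label{main}
For a closed connected non-orientable 4-manifold $X$ the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $X$ admits a log symplectic structure;
\item[(b)] $H^2(X;\R)\ne0$ and $w_2(X)+w_1(X)^2$ is the reduction of an integral class;
\item[(c)] $X$ is a mirrored Lefschetz fibration with fiber of genus at least 2;
\item[(d)] $X$ admits a log symplectic structure with connected singular locus.
\end{enumerate}
\end{theorem}

Clearly (d) implies (a). The next two implications are known or follow by known arguments.

\medskip
\noindent{\bf Proof that (a) implies (b).} The first condition is the theorem of \cite{MO}. Let ${}^bTX$ be the bundle whose sections are the vector fields tangent to the singular locus. It is a symplectic vector bundle, and it is stably isomorphic to $TX\oplus\det TX$, see \cite{Kl}. Hence $w_2+w_1^2=w_2({}^bTX)$ is the reduction of $c_1({}^bTX)$. \bk

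\noindent{\bf Proof that (c) implies (d).} This is the Thurston--Gompf argument in the form used in \cite{Ca,CK}, done equivariantly. Let $f:\tilde X\to S^2$ be the fibration and let $y$ be the height function on $S^2$. The log form $\mu=y^{-1}\,d\mathrm{vol}$ is invariant under the reflection. Choose complex Lefschetz charts at the critical points over the upper hemisphere, and carry them to the lower one by $\tau$. In all these charts the complex orientation of the base is that of $\mu$. So there is a complex structure $J$ on the log tangent bundle of $(\tilde X,f^{-1}(\text{equator}))$ which is standard in the charts, orients the fibers positively, and makes $df$ complex linear for a structure on the base tamed by $\mu$.

The Euler class of $\ker df$ extends over the critical points and is non-zero on the fiber. So the fiber is essential, and there is a closed 2-form $\sigma$ on $\tilde X$ which tames $J$ on $\ker df$; see the proofs of \cite[Theorem 10.2.18]{GS} and \cite[Theorem 6.7]{Ca}. This condition is convex and $\tau$-invariant, so after averaging $\tau^*\sigma=\sigma$.

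For small $\varepsilon>0$ the form $f^*\mu+\varepsilon\sigma$ tames $J$. It is a $\tau$-invariant log symplectic form, and it descends to $X$. Its singular locus is $f^{-1}(\text{equator})/\tau$, which is connected. \bk

The rest of the proof, up to Section \ref{assem}, shows that (b) implies (c). We start by decomposing $X$.

\begin{lemma}\label{decomp}
If $H^2(X;\R)\neq0$, then $X$ contains a connected, orientable, one-sided hypersurface $Z$ dual to $w_1$, and a closed connected oriented surface $A$ disjoint from $Z$, such that $A\cdot A\ge2$ for one of the orientations of $X-Z$.
\end{lemma}

\pf By transfer $H_2(\tilde X;\R)\ne0$, so $\tilde X$ contains a connected oriented surface $A_1$ with $A_1\cdot A_1\neq0$. Make it transverse to $\tau A_1$. The points of $A_1\cap\tau A_1$ come in pairs $\{p,\tau p\}$, and the two points of a pair have opposite signs because $\tau$ reverses the orientation. Let $A$ be the union of two parallel copies of $A_1$ with the double points resolved. Then $|A\cdot A|\ge4$, and the number of pairs in $A\cap\tau A$ is even.

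Take points $p,q$ of opposite signs from two different pairs. Join them by an arc $\alpha\subset A$ which misses the other points of $A\cap\tau A$. Tube $\tau A$ along $\alpha$, and symmetrically tube $A$ along $\tau\alpha$. This removes both pairs and keeps the homology class. In the end $A\cap\tau A=\emptyset$, so $A$ embeds in $X$ with an orientable neighborhood.

Let $Z$ be the zero set of a generic section of $\det TX$ which does not vanish on $A$. Its normal bundle is $\det TX|_Z$, so $Z$ is orientable. Tubes along arcs missing $A$ make $Z$ connected. It is non-separating, since $w_1\neq0$. If it is two-sided, one more tube from one side to the other makes it one-sided. Finally, $X-Z$ is connected and orientable, and we choose the orientation for which $A\cdot A>0$. \bk

\noindent{\bf Notation.} Let $V$ be a closed tubular neighborhood of $Z$ missing $A$, and let $C=X-\Int V$, oriented as in the lemma. Put $N=-\p C$. This is a connected double cover of $Z$, and its deck involution $\iota$ preserves the orientation. We orient $Z$ by $N$ and identify
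$$V=(N\x[-1,1])/(p,y)\sim(\iota p,-y).$$

\begin{lemma}\label{pinc}
If $w_2+w_1^2$ has an integral lift, then $C$ has a spin$^c$ structure $\spc$ whose restriction to $N$ is pulled back from $Z$.
\end{lemma}

\pf The assumption says that $TX\oplus\det TX$ has a spin$^c$ structure. Over $C$ the second summand is trivialized, and we get $\spc$. Over $Z$ the bundle is $TZ\oplus(\ell\otimes\C)$, where $\ell$ is the normal bundle. The complex line bundle $\ell\otimes\C$ has a canonical spin$^c$ structure, so we get one on $Z$. Since $\ell$ becomes trivial on $N$, its pullback is $\spc|_N$. \bk

\section{Pencils on the concave piece}\label{conc}

Write $S^2=\Delta\cup\Delta'$ as a union of two disks. The following notion is taken from \cite{GK}.

\begin{definition}\label{pencil}
A \emph{concave pencil} on $C$ inducing an open book $(P,\psi)$ on $N$ consists of $d$ disjoint balls in $\Int C$ and a map to $S^2$ from their complement $C^\circ$, of the following form:
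\begin{enumerate}
\item over $\Delta'$ it is an achiral Lefschetz fibration with fiber $F^\circ=P\cup_{\p P}S$, where $F^\circ$ has $d$ boundary circles;
\item over $\p\Delta$ this fibration is the union of the mapping torus of $\psi$ and of $S\x\p\Delta$, and the rest of $C^\circ$ is $S\x\Delta$;
\item $N$ is the union of this mapping torus and of $\p P\x\Delta$, and on each of the $d$ boundary spheres the map is the Hopf fibration.
\end{enumerate}
\end{definition}

Suppose that $C=T\cup\nu_{g,d}$, where $T$ is a Lefschetz cobordism from $(P,\psi)$ to $\OB_{g,d}$. Then the pencil on $\nu_{g,d}$ extends to a concave pencil on $C$ with $F^\circ=\Sigma_{g,d}$, with one critical point for each 2-handle of $T$. Contact topology will give such a $T$ only up to stabilizations of $\OB_{g,d}$. The next two lemmas remove them.

Call a stabilization \emph{joining} if its 1-handle joins two different boundary components. All arcs joining different boundary components of $\Sigma_{g,d}$ are related by diffeomorphisms, and these commute with the monodromy. So $\OB_{g,d}$ has only one joining positive stabilization up to isomorphism.

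\begin{lemma}\label{double}
Let $g,d\ge2$ and $\tilde g=2g+d-1$. There is a Lefschetz cobordism $T$ from $\OB_{g,d}$ to $\OB_{\tilde g,4d}$ such that $T\cup\nu_{\tilde g,4d}\cong\nu_{g,d}$, the surface $S$ is connected, and $T$ begins with the joining positive stabilization.
\end{lemma}

\pf Consider the following permutations of $2d$ letters: first $(1\,2)(3\,4)\cdots(2d-1\ 2d)$, then each of its $d$ factors, then each $(2i\ \,2i+1)$ twice for $1\le i<d$, and then $(1\,2)$ repeated $2g$ times. Their product is trivial and they generate a transitive group. They define a Riemann surface $G$ of genus $g$ and a holomorphic map $h:G\to\C P^1$ of degree $2d$. We put the first branch value at $0$ and take $1$ and $\infty$ to be regular values. Then $h$ has double zeros at $d$ points $p_1,\dots,p_d$, and all its other critical values are simple.

Let $L=\OB(p_1+\dots+p_d)$ be the corresponding line bundle and $s$ its canonical section. Then $r=s^2/h$ is a holomorphic section of $L^2$ with simple zeros, none of them at a $p_i$. On the ruled surface $R=\mathbb P(L\oplus\C)$, with fiber coordinates $[w:u]$, consider the pencil
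\begin{equation}\label{eqpencil}
C_t=\{\,tw^2-swu-(1+t)ru^2=0\,\},\qquad t\in\C P^1 .
\end{equation}
The section $E=\{u=0\}$ has square $-d$, and the complement of its tubular neighborhood is $\nu_{g,d}$.

The curve $C_\infty=\{w^2=ru^2\}$ is smooth, has genus $\tilde g$ and square $4d$, and misses $E$. With $u=1$, the base points are the $2d$ points $w=r=0$ and the $2d$ points $w=-s$, $h=1$. As there are $4d$ of them, the base locus is transverse. For $t\neq0,\infty$ the curve $C_t$ is a double cover of $G$ with discriminant $s^2+4t(1+t)r$, so it is branched over
$$h^{-1}(v(t)),\qquad v(t)=-4t(1+t).$$
The discriminant has at most double zeros, hence $C_t$ has at most nodes. The curve $C_0$ is the union of $E$ and of a second section, meeting transversally over the $p_i$. Thus (\ref{eqpencil}) is a Lefschetz pencil. The complement of a neighborhood of $C_\infty$ is a Lefschetz fibration over a disk with boundary $\OB_{\tilde g,4d}$.

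Take a reference fiber $C_{t_0}$ with $t_0\ne0$ small. Put $v_0=v(t_0)$, and let $U_i\ni p_i$ be the disks which form $\{|h|\le2|v_0|\}$. Over each $U_i$ the curve $C_{t_0}$ is an annulus. Over the rest of $G$ it has two sheets,
$$w=\frac{s}{2t_0}\Bigl(1\pm\sqrt{1-v_0/h}\Bigr).$$
Let $P$ be the union of the $+$ sheet, which is near $E$, and of the annuli. Let $S$ be the $-$ sheet with disks around the base points removed; all base points lie on this sheet. The cores of the annuli are the vanishing cycles at $t=0$. The subfibration with fiber $P$ and these $d$ cycles is a tubular neighborhood of $E$, with boundary $\OB_{g,d}$. So the region $T$ between the neighborhoods of $E$ and $C_\infty$ is a Lefschetz cobordism with $S$ connected and $T\cup\nu_{\tilde g,4d}\cong\nu_{g,d}$.

It remains to choose its first vanishing cycle. Take the path from $v_0$ which leaves the disk $\{|v|\le2|v_0|\}$ radially and runs to a branch value with monodromy $(2\,3)$, avoiding $1$ and $\infty$. It lifts to a vanishing path in the $t$-plane. Its preimage under $h$ contains an arc $\beta$ from a branch point in $U_1$ to a branch point in $U_2$, and $\beta$ meets $\bigcup U_i$ only in two end segments. The vanishing cycle is the preimage of $\beta$ in $C_{t_0}$. It consists of one arc in $P$, joining two different boundary circles, and one arc in $S$. Together with a neighborhood of the latter arc it gives the joining stabilization. \bk

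\begin{lemma}\label{absorb}
Let $T$ be a Lefschetz cobordism from $\OB$ to an open book obtained from $\OB_{g,d}$ by $m\ge0$ positive stabilizations, with $g,d\ge2$. Then there is a Lefschetz cobordism $T'$ from $\OB$ to some $\OB_{g',d'}$ such that $T'\cup\nu_{g',d'}\cong T\cup\nu_{g,d}$ relative to the lower boundary. We may require that its surface $S$ is connected and that $d'$ is even and arbitrarily large.
\end{lemma}

\pf Suppose $m\geq1$. Carry the cobordism of Lemma \ref{double} past the $m$ stabilizations by Lemma \ref{commute}, and put it on top of $T$. The new upper open book is an $m$-fold stabilization of $\OB_{\tilde g,4d}$, and we can make the first stabilization joining.

Now apply Lemma \ref{double} to $\OB_{\tilde g,4d}$. After its first step is removed, it is a Lefschetz cobordism from the joining stabilization of $\OB_{\tilde g,4d}$ to a standard open book. Carry it past the remaining $m-1$ stabilizations and put it on top. This lowers $m$ by one. Neither step changes the union with the disk bundle, because gluing maps of disk bundles do not matter.

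When $m=0$, apply Lemma \ref{double} a few more times. Each application multiplies the number of boundary circles by 4. It also makes $S$ connected, since the new part of $S$ is connected and is attached to all the old boundary circles. \bk

\begin{proposition}\label{cap}
There is a plane field $\zeta$ on $N$, inducing $\spc|_N$, with the following property. Every open book on $N$ which supports $\zeta[-q]$ for some $q\ge1$ is induced by a concave pencil on $C$, with $S$ connected and with $d$ even and arbitrarily large.
\end{proposition}

\pf \emph{Step 1: the surface.} Let $\nu(A)$ be a tubular neighborhood and $d_0=A\cdot A$. Build $C$ from $\nu(A)$ with handles of index 1, 2 and 3. Let $A'$ be $A$ tubed along the core of a 1-handle, compatibly with the orientation. The union of $\nu(A)$ and the 1-handle is isotopic to the union of $\nu(A')$ and a 2-handle, whose core is the meridian disk of the tube. Indeed, both are regular neighborhoods of the union of $A$ and the solid tube. So we may assume that there are no 1-handles. Adding a trivial tube to $A$ adds two 2-handles and preserves this property.

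Twisting $\spc$ by $-k\,\mathrm{PD}[A]$ does not change $\spc|_N$, and it lowers $\langle c_1(\spc),A\rangle$ by $2kd_0$. Take $k$ large, and add trivial tubes, at least one, until the genus $g\geq 2$ of $A$ satisfies
\begin{equation}\label{adj}
\langle c_1(\spc),A\rangle=2-2g+d_0 .
\end{equation}
Let $D$ be the meridian disk of the last tube and $H$ the corresponding 2-handle. Read upwards from $N$,
$$C=T_0\cup H\cup\nu(A),$$
where $T_0$ has handles of index 1 and 2 only. Let $Y=-\p\nu(A)$, and let $Y'$ be the upper boundary of $T_0$.

\emph{Step 2: an overtwisted level.} The curve $\p D$ is non-separating in $A$. So the normal bundle of $A$ has a section with $d_0$ positive zeros which near $\p D$ points in the direction of $D$. It defines the open book $\OB_{g,d_0}$ on $Y$. The knot $K_D=D\cap Y$ lies on a page, and its page framing is the framing given by $D$.

Let $\xi$ be the supported contact structure. Realize $K_D$ as a Legendrian knot on the page, and let $\Lambda$ be a stabilization of this Legendrian knot. Contact $(+1)$-surgery on $\Lambda$ has the framing of $D$, so it gives a contact structure $\xi'$ on $Y'$. A Legendrian push-off of $K_D$ bounds a meridian disk of the surgery torus and has Thurston--Bennequin invariant zero there, so $\xi'$ is overtwisted. By the cancellation lemma \cite{DG}, $H$ is a Weinstein handle from $(Y',\xi')$ to $(Y,\xi)$.

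The complex structure of the disk bundle $\nu(A)$ induces the horizontal plane field on $Y$, which is homotopic to $\xi$. With the Weinstein handle we get an almost complex structure on $H\cup\nu(A)$ inducing $\xi'$. Its first Chern class takes the value $2-2g+d_0$ on $A$. The group $H^2(H\cup\nu(A);\Z)$ is infinite cyclic and is detected on $A$. By (\ref{adj}), the associated spin$^c$ structure is $\spc$. In particular $\xi'$ induces $\spc|_{Y'}$.

An almost complex structure inducing $\spc$ is given by a unit section of the positive spinor bundle, which has real rank 4. As $T_0$ is built from $Y'$ by handles of index at most 3, the structure given by $\xi'$ extends to a structure $J$ on $T_0$. Let $\zeta$ be its plane field on $N$.

\emph{Step 3: the pencil.} Let $\OB$ support $\zeta[-q]$. After $q$ negative stabilizations it supports an overtwisted structure homotopic to $\zeta$. By (F4), $T_0$ is a Weinstein cobordism from this structure to an overtwisted one homotopic to $\xi'$, hence isotopic to $\xi'$. So $T_0\cup H$ is a Weinstein cobordism ending at $(Y,\xi)$.

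A Weinstein 1-handle adds a 1-handle to the page. By (F3), a Weinstein 2-handle is attached along a curve in a page after positive stabilizations (cf. \cite{AO}). Thus $T_0\cup H$ is a Lefschetz cobordism from $\OB$ to an open book supporting $\xi$. By (F3) again we can assume that the latter is obtained from $\OB_{g,d_0}$ by positive stabilizations. Lemma \ref{absorb} completes the proof. \bk

\section{One-sided folds}\label{fold}

We call an open book on $N$ \emph{antisymmetric} if it is given by the argument of a function $s:N\to\C$, transverse to $0$, with $s\circ\iota=-s$. The next lemma uses a variant of Stallings' completion of a link to a fibered one \cite{St}.

\begin{lemma}\label{anti}
The lift to $N$ of any plane field on $Z$ is supported by an antisymmetric open book.
\end{lemma}

\pf Take an open book on $Z$ supporting the plane field, given by the argument of $s_0:Z\to\C$. Near its binding use coordinates $(x,w)\in S^1\x D^2$ with $s_0=w$. Let $e$ be a transverse section of the flat line bundle $\ell\otimes\C$, and let $\Lambda$ be its oriented zero set. By Alexander's theorem for open books \cite{Pa}, after an isotopy $\Lambda$ misses the binding and is positively transverse to the pages.

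Choose an adapted vector field $R$ with two properties. Near the binding it is $\p_x+\p_{\arg w}$. Near $\Lambda$ it is positively tangent to $\Lambda$ and annihilates $e$. Then $R(\arg e)$ is bounded, and $R(\arg s_0)$ is bounded below by a positive constant.

Put $s_1=w^m-\varepsilon\chi(|w|)e^{imx}$ near the binding and $s_1=s_0^m$ elsewhere. Here $\chi$ is a cut-off function equal to 1 near 0, and $\varepsilon>0$ is so small that all zeros of $s_1$ lie where $\chi=1$. Near the binding $Rs_1=ims_1$. The zeros of $s_1$ are transverse, and they are positively oriented orbits of $R$.

For large $m$ we have $R(\arg s_1e)>0$ wherever $s_1e\ne0$. The section $s_1e$ lifts to a function $s$ on $N$ with $s\circ\iota=-s$. It defines an open book to which the lift of $R$ is adapted. \bk

Fix an antisymmetric open book $(P,\psi)$ with binding $K=\p P$. Near $K$ the involution is $(x,w)\mapsto(\iota x,-w)$. Choose an $\iota$-invariant vector field transverse to the pages and meridional near $K$. Let $\kappa:P\to P$ be its flow through the angle $\pi$ followed by $\iota$. Then $\kappa$ preserves the orientation, $\kappa^2=\psi$, and $\kappa$ is given by $\iota$ near $\p P$. Let $N_P\subset N$ be the mapping torus of $\psi$.

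From now on we identify $\Delta$ with a disk in $\C$, so that the reflection of $S^2$ restricts to complex conjugation. By $\tau N$ we mean a second copy of $N$, with the same oriented pages and with the map to $\Delta$ composed with conjugation. This is the reversal of the circle from \cite{HW}.

\begin{proposition}\label{piece}
There are points $x_1,\dots,x_n\in K$, permuted freely by $\iota x_i=x_{i'}$, and an achiral Lefschetz fibration $f:W\to\Delta$ with a free involution $\tau$, such that:
\begin{enumerate}
\item $f\tau=\bar f$, the involution preserves the orientations of the fibers, no critical value is real, and the critical points over the upper half-disk are positive;
\item the open book $\p W$, with its involution, is obtained from $N\sqcup\tau N$ by adding $n$ bands to the page, the $i$-th band joining $x_i$ to $\tau x_{i'}$;
\item if 3-handles are attached to $W$ along the spheres dual to these bands, then the quotient by $\tau$ is diffeomorphic to $V$, by a map which is the identity on $N$.
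\end{enumerate}
\end{proposition}

The sphere dual to a band is the union of the cocores of the band in all pages and of two meridian disks of the binding.

\medskip
\pf \emph{Step 1: construction.} Let $\D_\rho\subset\C$ be the disk of radius $\rho$. Choose an $\iota$-invariant covering $K\to\p\D_1$, of some degree $n\geq2$. Extend it to a simple branched covering $h:P\to\D_1$. This is possible because a permutation of $n$ letters with $b$ cycles is a product of $n+b-2+2j$ transpositions generating a transitive group, for every $j\ge0$. Attach a collar $E$ to $P$, and extend $h$ to an unbranched covering $E\to\D_3-\Int\D_1$. The involution $\iota$ extends to $E$ as a deck transformation. Let $\{x_1,\dots,x_n\}=h^{-1}(1)$. Put
$$W_1=\{(x,z)\in(P\cup E)\x\C:\ |z^2+h(x)|\le2\},\qquad f=z^2+h(x).$$
This is a Lefschetz fibration over $\D_2$ with positive critical points. Its fiber $Q_t$ is the double cover of $P\cup E$ branched at $h^{-1}(t)$.

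Let $I\subset\p\D_2$ be a short arc around $2$, and let $I'$ be the complementary arc. For $t\in I$ the part of $Q_t$ over $P$ consists of two sheets $P_\pm=\{z=\pm\sqrt{t-h}\}$. The whole fiber is their union with collars and $n$ bands. Define an involution $\sigma$ of $Q_t$, $t\in I$, by
$$\sigma=\kappa:P_+\to P_-,\qquad\sigma=\kappa^{-1}:P_-\to P_+,\qquad \sigma(x,z)=(\iota x,-z)\ \text{ over }E.$$
The formulas agree over $\p P$. The involution is free and preserves the orientation.

Glue two copies of $W_1$ along $f^{-1}(I)$ by $\sigma$. Call the result $W$, and let $\tau$ exchange the copies. The base of $W$ is the double of $\D_2$ along $I$. We identify it with $\Delta$ so that the first copy is the upper half. This gives (1).

\emph{Step 2: the boundary.} For $\eta\in\D_1$ the set $\{z:|z^2+\eta|\le2\}$ is a disk, with two boundary arcs $I_\pm$ over $I$. Identify these disks with the rectangle $[0,\pi]\x[-1,1]$, smoothly in $\eta$. We do it so that $I_-=\{0\}\x[-1,1]$, $I_+=\{\pi\}\x[-1,1]$, the map $z\mapsto-z$ is the half-turn, and $[0,\pi]\x\{1\}$ covers $I'$ in the positive direction. The part of $W_1$ over $P$ becomes $P\x[0,\pi]\x[-1,1]$, and $\sigma$ identifies $(x,\pi,y)$ with $(\kappa x,0,-y)$. Therefore the part of $W$ over $P$ is
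\begin{equation}\label{Ppart}
N_P\x[-1,1],\qquad\text{with }\ \tau(p,y)=(\iota p,-y).
\end{equation}
On $N_P\x\{1\}$ the map $f$ is the fibration of the open book of $N$.

Over $E$, trivialize the family $Q_t$, $t\in I'$, by lifting an isotopy of the annulus $\D_3-\Int\D_1$ which drags the point $t$ along $I'$ and is fixed near the boundary. The lift commutes with $(x,z)\mapsto(\iota x,-z)$. So over $E$ the open book $\p W$ is a product, and $\tau$ acts on it as $\sigma$ times the reflection. Its page over $E$ consists of the collars and the bands, and $\sigma$ takes the $i$-th band to the $i'$-th. This proves (2).

\emph{Step 3: the total space.} The flow $(h,z)\mapsto(e^{2a}h,e^az)$ lifts to the part of $W_1$ over $E$. It commutes with $(\iota,-z)$ and multiplies $f$ by $e^{2a}$. Following it backwards to $|h|=1$, we see that this part is a collar. So $W_1\cong P\x[0,\pi]\x[-1,1]$, by a diffeomorphism which is the identity away from $\p P$.

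The part of $f^{-1}(I)$ over $E$ is carried to the set
$$\{(x,z):\ x\in\p P,\ \ 2/3\le|f|\le2,\ \ 2f/|f|\in I\}.$$
This set is a regular neighborhood of $\p P\x I_\pm$ together with the $n$ arcs $\{x_i\}\x\{-1\le z\le1\}$. Each arc runs across the rectangle from $I_-$ to $I_+$.

Over $E$, identify the two copies of $W_1$ by $(\iota,-z)$. Then the gluing over $E$ is an ordinary doubling. Doubling along a neighborhood of an arc amounts to attaching a 2-handle along the doubled arc. Its framing is the double of a framing of the arc, and all doubled framings coincide. The product framing is one of them. Hence $W$ is obtained from (\ref{Ppart}) by attaching 2-handles equivariantly along the meridians $\{x_i\}\x S^1\x\{0\}$ of $K$, with the product framings.

These are the thickenings of $n$ meridian disks of $K$, and every component of $K$ gets at least one. So $W/\tau$ is diffeomorphic to the restriction of the interval bundle $V$ to the complement of $n/2$ balls in $Z$. The diffeomorphism is the identity on $N_P$, after shrinking $P$ slightly.

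\emph{Step 4: the 3-handles.} Let $M$ be the closure of $\p(W/\tau)-N_P$. It contains two systems of spheres: the boundaries of the $n/2$ balls, and the images of the spheres dual to the bands. Surgery on either system turns $M$ into the union of solid tori $K\x D^2$. Attaching 3-handles along the first system gives $V$. By Lemma \ref{spheres} the second system also gives $V$, by a diffeomorphism which is the identity on $N_P$. A diffeomorphism of a solid torus fixing the boundary is isotopic to the identity relative to the boundary. This proves (3). \bk

\section{Assembling the fibration}\label{assem}

We can now prove that (b) implies (c).

\emph{Step 1: the open book.} Take $\spc$ from Lemma \ref{pinc} and $\zeta$ from Proposition \ref{cap}. By Lemma \ref{pinc} and (F1) there is a plane field $\eta$ on $Z$ whose lift is $\zeta[k]$ for some $k$. The lift of $\eta[-j]$ is $\zeta[k-2j]$. Choose $j$ with $2j>k$. By Lemma \ref{anti}, the plane field $\zeta[k-2j]$ is supported by an antisymmetric open book $(P,\psi)$. Proposition \ref{piece} gives $W$ and the points $x_1,\dots,x_n$. Proposition \ref{cap} gives a concave pencil on $C$ inducing $(P,\psi)$, with $S$ connected and $d\ge n$ even.

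Compose the pencil with a diffeomorphism of $\Delta'$ fixing the boundary, so that its positive critical values lie in the upper hemisphere and its negative ones in the lower hemisphere. Let $\delta_1,\dots,\delta_d$ be the boundary circles of $F^\circ$, and let $\Sigma_1,\dots,\Sigma_d$ be the corresponding boundary spheres of $C^\circ$. Extend $i\mapsto i'$ to a free involution of $\{1,\dots,d\}$. Since $S$ is connected, it contains disjoint bands $\beta_1,\dots,\beta_n$, where $\beta_i$ runs from $x_i$ to $\delta_i$.

\emph{Step 2: a closed fibration.} Let $\tau C^\circ$ be a second copy of $C^\circ$, with the same oriented fibers and with the map to $S^2$ composed with the reflection. The circle bundles $\Sigma_i$ and $\tau\Sigma_{i'}$ over $S^2$ have opposite Euler numbers. So we can glue them by a bundle map which reverses the orientation of the circles. For $i\le n$ we choose it to match the ends of $\beta_i\x\Delta$ and $\tau(\beta_{i'}\x\Delta)$. As $i\ne i'$, the gluing maps can be chosen symmetrically with respect to $\tau$.

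From the result remove the $n$ tubes $(\beta_i\cup\tau\beta_{i'})\x\Delta$, and call what remains $U$. The removal transfers the bands from $S\cup\tau S$ to the page. Hence $\p U$, with its involution, is the open book of Proposition \ref{piece}(2). We obtain a closed manifold $W\cup U$ with a free involution $\tau$ and an achiral Lefschetz fibration $f$ over $S^2$, with $f\tau=\bar f$. Its fiber $F=F^\circ\cup\tau F^\circ$ is closed, connected and of genus at least 2.

The critical points over the upper hemisphere are those of $W_1$, the positive ones of $C$, and the $\tau$-images of the negative ones of $C$. All of them are positive. Thus
$$X_1=(W\cup U)/\tau$$
is a mirrored Lefschetz fibration.

\emph{Step 3: comparison with $X$.} Let $X_0$ be obtained from $V\cup C^\circ$ by identifying $\Sigma_i$ with $\Sigma_{i'}$ as above. It is the upper boundary of $X\x[0,1]$ with $d/2$ five-dimensional 1-handles attached. Their belt spheres are the images $\Sigma_{[i]}$ of the $\Sigma_i$.

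By Proposition \ref{piece}(3), $V$ is $W/\tau$ with $n/2$ 3-handles attached along the band spheres. The rest of $X_0$ is $U/\tau$ with the tubes put back, and the tubes are 3-handles attached along the same spheres. The two 3-handles attached along one sphere form a copy of $S^1\x D^3$ in $X_0$. Replacing it by $D^2\x S^2$ glues $W/\tau$ directly to $U/\tau$ near that sphere. So $X_1$ is obtained from $X_0$ by surgery on $n/2$ circles $\gamma_{[i]}$, $i\le n$. The circle $\gamma_{[i]}$ contains the core of the $i$-th tube. It meets $\Sigma_{[i]}$ transversally in one point and misses the other belt spheres.

\emph{Step 4: the remaining 1-handles.} For each pair $\{j,j'\}$ with $j>n$ choose a separate point of the equator in $\Int\Delta'$, and consider the fiber $F$ over it. Take disjoint arcs $a,b\subset F^\circ$, where $a$ joins $\delta_1$ to $\delta_j$ and $b$ joins $\delta_{1'}$ to $\delta_{j'}$, so that $c_j=a\cup\tau b$ is a simple closed curve. Then $c_j$ is disjoint from $\tau c_j$. Its image in $X_0$ is an embedded circle, disjoint from the $\gamma_{[i]}$. It meets $\Sigma_{[j]}$ once, $\Sigma_{[1]}$ once, and no other belt sphere.

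A neighborhood of $c_j$ is the product of an annulus and a small disk in $S^2$. Replace it by the achiral Lefschetz fibration over this disk with annular fiber and two critical points, one positive and one negative, both with vanishing cycle $c_j$. Put the positive critical value above the equator and the negative one below. The monodromy is trivial, so the new piece fits. Make the symmetric replacement near $\tau c_j$. The quotient $X_2$ is again a mirrored Lefschetz fibration with fiber $F$.

The new piece is $S^1\x D^3$ with 2-handles along two parallel copies of $c_j$, framed by $-1$ and $+1$. The first cancels the 1-handle, and the second becomes a 0-framed unknot. So the piece is $S^2\x D^2$, and the replacement is a surgery on $c_j$.

Consequently $X_2$ is the upper boundary of $X\x[0,1]$ with $d/2$ 1-handles and $d/2$ 2-handles, the latter attached along the circles $\gamma_{[i]}$ and $c_j$. Each $\gamma_{[i]}$ cancels the 1-handle of $\Sigma_{[i]}$. Since the $\gamma_{[i]}$ miss $\Sigma_{[j]}$ for $j>n$, afterwards each $c_j$ still meets $\Sigma_{[j]}$ once and misses the other remaining belt spheres. So all handles cancel, and $X_2\cong X$. This completes the proof of Theorem \ref{main}. \bk

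\section{Some applications}\label{app}

Condition (b) depends only on the cohomology and the Stiefel--Whitney classes. Hence, unlike the existence of a symplectic form, the property we study does not see the smooth structure.

\begin{corollary}
Among closed non-orientable 4-manifolds, the existence of a log symplectic structure is invariant under homotopy equivalence. \bk
\end{corollary}

\begin{corollary}
Let $X$ be a closed non-orientable 4-manifold with $\pi_1(X)=\Z/2$. Then $X$ is log symplectic if and only if $\chi(X)\ge2$.
\end{corollary}

\pf The obstruction to an integral lift lies in $H^3(X;\Z)$. By Poincar\'e duality this is the first homology of $\Z/2$ with coefficients in the sign representation, which vanishes. Moreover $b_2(X)=\chi(X)-1$. \bk

\begin{example}{\rm
The manifold $\R P^4\#\C P^2$ has $b_2=1$ and is log symplectic. Here $w_1^4\neq0$, so $w_1$ is not pulled back from a surface, and the fibration theorem of \cite{Ca} does not apply.}
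\end{example}

\begin{example}{\rm
For a closed non-orientable $X$, the sum $X\#\C P^2$ is log symplectic exactly when $w_2(X)+w_1(X)^2$ has an integral lift. For $X=\R P^2\x\R P^2$ this class is $ab$, where $a,b$ are the two generators, and $Sq^1(ab)\ne0$. So no connected sum with $\R P^2\x\R P^2$ as a summand is log symplectic, although $\R P^2$ is.}
\end{example}

In general $b_2=\chi-1+b_1+b_3$ for closed non-orientable 4-manifolds. Thus for $\chi\ge2$ the integral lift is the only condition.

\section{Concluding remarks}

The theorem concerns existence only. We do not prescribe the singular locus or the Chern class of the log tangent bundle; the latter is changed in Step 1 of Proposition \ref{cap}. We also have no bound on the genus of the fiber, because the number of doublings depends on the number of stabilizations in Giroux's theorem.

Dimension four enters essentially in Step 2 of Section \ref{assem}, where the fibers $F^\circ$ and $\tau F^\circ$ are glued along their boundaries. Two oriented surfaces glued in this way form a symplectic manifold. In higher dimensions two convex ends would meet, and the fiber itself would be folded. We do not know which closed manifolds of dimension at least six carry a log symplectic structure with smooth singular locus.

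\end{document}
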